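\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the energy scaling for conical singularities in thin elastic sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An elastic disc of thickness $h$ whose boundary is attached to a developable
cone, and whose centre is held at the apex, has minimal energy
$C_1h^2\ln(1/h)$ to leading order. M\"uller and Olbermann bounded the
remainder by a multiple of $h^2\ln\ln(1/h)$. We derive their theorem from
two one-dimensional estimates, one on rays and one on circles, which rest on
the Cauchy--Schwarz inequality and Parseval's identity. The argument also
halves the coefficient of the double logarithm.
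\end{abstract}

\section{Introduction}

A thin sheet bends much more easily than it stretches, and under confinement
it tends to concentrate its strain near points and lines
\cite{Witten}. The standard example of concentration at a point is the
developable cone, or \emph{d-cone}, which appears when the centre of a disc
is pressed into a circular opening \cite{CM98,CM05}. An exact d-cone is
unstretched, but its curvature grows like the inverse distance from the apex.
Rounding off the apex on the scale of the thickness $h$ therefore gives an
energy of order $h^2\ln(1/h)$. The mathematical problem is to show that no
other deformation does substantially better.

Brandman, Kohn and Nguyen \cite{BKN} posed this as a Dirichlet problem, in
which the sheet agrees with a given cone on the boundary and at the centre,
and found the leading term of the minimal energy. M\"uller and Olbermann
\cite{MO} showed that the remainder is $O(h^2\ln\ln(1/h))$. The purpose of
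this note is to give a simpler proof of their result.

\medskip

Several neighbouring problems have been treated since. Figalli and Mooney
\cite{FM} identified the $\Gamma$-limit at leading order when the boundary
curve is free to move on the sphere. Conti and Dondl \cite{CD} recently
obtained a lower bound $c\,h^2\ln(1/h)$, without the sharp prefactor, for a
sheet with clamped boundary and free centre. For a disclination, where the
reference metric itself is conical, Olbermann \cite{Olb} determined the
energy up to $O(h^2)$. None of these results contains the estimate of
\cite{MO}.

\section{Setting and main theorem}

We write $B_r=\{x\in\R^2:|x|<r\}$ and use the Frobenius norm for matrices and
tensors. The energy of a deformation $y\in W^{2,2}(B_1,\R^3)$ is
\[
E_h(y)=\int_{B_1}\left(|\nabla y^T\nabla y-\Id|^2+h^2|\nabla^2y|^2\right)\d x\,.
\]
Fix $\gamma\in C^3(\partial B_1,\R^3)$ with $|\gamma|=|\gamma'|=1$. The cone
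over $\gamma$ is $\tilde y(x)=|x|\gamma(x/|x|)$, and the admissible class is
\[
V_\gamma=\left\{y\in W^{2,2}(B_1,\R^3):\ y|_{\partial B_1}=\gamma,\ y(0)=0\right\}.
\]
The infimum of $E_h$ over $V_\gamma$ is attained. Indeed, a minimizing
sequence is bounded in $W^{2,2}$, so a subsequence converges weakly in
$W^{2,2}$, strongly in $W^{1,4}$ and uniformly. The constraints and the
stretching term pass to the limit, and the bending term is lower
semicontinuous.

\begin{theorem}\label{main}
Let
\[
C_1=\frac1{\ln2}\int_{B_1\setminus B_{1/2}}|\nabla^2\tilde y|^2\,\d x\,.
\]
There are constants $C_2,C_3$, depending only on $\gamma$, such that for
$0<h\le1/e$
\[
C_1\ln\frac1h-\frac{C_1}2\ln\ln\frac1h-C_2
\;\le\;\frac1{h^2}\min_{y\in V_\gamma}E_h(y)\;\le\;C_1\ln\frac1h+C_3\,.
\]
\end{theorem}

Since $\ln\ln(1/h)\ge0$, this implies \cite[Theorem 1]{MO}, where the double
logarithm has the coefficient $C_1$. The closing remark of \cite{MO} indicates
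that $(\frac12+\varepsilon)C_1$ can be reached with additional estimates.
It is conjectured in \cite{MO} that the double logarithm can be dropped
altogether; we do not settle this.

The proof of the lower bound has two steps, both phrased in terms of
$v=y/|x|$, which for the cone is constant along rays. First, an identity on
each ray bounds the radial derivative of $v$ by the stretching energy
(Lemma~\ref{rays}). Second, this bound keeps the low Fourier modes of $v$ on
circles close to those of $\gamma$, and these modes already carry the required
bending energy (Lemma~\ref{circles}). The first step replaces the $L^\infty$
estimate near the apex, the logarithmic Poincar\'e inequality and the estimate
on dyadic rings of \cite[Lemmas 2--5]{MO}. The second replaces the
integration by parts on each ring, the trace and interpolation inequalities
of \cite[Lemma 6]{MO}, and the absorption argument that follows them. Neither
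step needs an a priori bound on the energy.

The idea of comparing $y$ with the cone along rays is due to \cite{BKN,MO}.
The weighted Cauchy--Schwarz inequality \eqref{core} appears in the proof of
\cite[Lemma 2.2]{FM}, and the reduction to the angular entry of the Hessian
is used in the compactness argument of \cite[Proposition 2.4]{FM}. The
identity \eqref{hardy} is the classical ground state substitution from the
theory of Hardy inequalities, and optimizing a frequency cutoff is a standard
device. Our contribution is the way these are combined.

\section{Upper bound and radial estimate for $v=y/|x|$}

We use polar coordinates $(r,\theta)$, with subscripts for partial
derivatives, and regard $\gamma$ as a $2\pi$-periodic function of $\theta$.
The symbol $\|\cdot\|$ denotes the norm of $L^2((0,2\pi),\d\theta)$, taken at
fixed $r$. A map $y\in V_\gamma$ is continuous on $\overline{B_1}$. By
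Fubini's theorem it is locally absolutely continuous in $r\in(0,1]$ for
a.e.\ $\theta$, and of class $W^{2,2}$ on a.e.\ circle $\partial B_r$. All
computations below take place on such rays and circles.

For $y=rv$ we have $y_r=v+rv_r$. In the orthonormal polar frame, the entries
of $\nabla^2y$ are $y_{rr}$, $(y_\theta/r)_r$ and
$y_{\theta\theta}/r^2+y_r/r$. Hence
\begin{equation}\label{hessian}
|\nabla^2y|^2=|y_{rr}|^2+2|v_{r\theta}|^2
+\frac1{r^2}\,|v_{\theta\theta}+v+rv_r|^2 .
\end{equation}
Put $k=\gamma''+\gamma$. For the cone, $v=\gamma$ and \eqref{hessian} gives
\[
|\nabla^2\tilde y|=\frac{|k|}r\,,\qquad C_1=\|k\|^2 .
\]
The upper bound comes from the usual smoothing of the apex, as in
\cite{BKN,MO}.

\begin{lemma}\label{upper}
There is $C_3=C_3(\gamma)$ such that for every $0<h\le1$ some
$y_h\in V_\gamma$ satisfies $h^{-2}E_h(y_h)=C_1\ln\frac1h+C_3$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on
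$[\frac12,\infty)$, and let $y_h(x)=\chi(|x|/h)\,\tilde y(x)$. Outside $B_h$
this is the cone, which is unstretched because $\gamma,\gamma'$ are
orthonormal. The energy there is $C_1h^2\ln\frac1h$. In $B_h$ we have
$y_h(x)=h\,y_1(x/h)$, so the energy there is $h^2E_1(y_1)$. Take
$C_3=E_1(y_1)$.
\end{proof}

The next lemma expresses the fact that each ray is a taut string: it has
length one, and its ends are held at distance one.

\begin{lemma}\label{rays}
Let $y\in V_\gamma$ and $v=y/r$. Let $0<h\le1/e$, and put $L=\ln\frac1h$ and
$S=\|\nabla y^T\nabla y-\Id\|_{L^2(B_1)}$. Then
\[
\int_h^1r^2\|v_r\|^2\,\d r\le6\sqrt L\,(h+S)\,.
\]
\end{lemma}

\begin{proof}
The radial strain $s=|y_r|^2-1$ is an entry of $\nabla y^T\nabla y-\Id$ in the
polar frame, so $\|s\|_{L^2(B_1)}\le S$. Squaring $y_r=v+rv_r$ gives
$1+s=(r|v|^2)_r+r^2|v_r|^2$. We integrate along a ray and use $|v|=1$ at
$r=1$:
\begin{equation}\label{hardy}
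\int_h^1r^2|v_r|^2\,\d r=\int_h^1s\,\d r+\frac{|y(h,\theta)|^2}h-h\,.
\end{equation}
Since $y(0)=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{core}
\frac{|y(h,\theta)|^2}h
\le\frac1h\int_0^h\frac{\d r}{\sqrt r}\,\int_0^h\sqrt r\,|y_r|^2\,\d r
=\frac{4h}3+\int_0^h2\sqrt{\frac rh}\;s\,\d r\,.
\end{equation}
Let $w=2\sqrt{r/h}$ on $(0,h)$ and $w=1$ on $(h,1)$, so that
$\int_0^1w^2\,\d r/r=4+L$. Insert \eqref{core} into \eqref{hardy}, integrate
in $\theta$ and apply Cauchy--Schwarz once more:
\[
\int_h^1r^2\|v_r\|^2\,\d r
\le\frac{2\pi h}3+\int_0^{2\pi}\!\!\int_0^1ws\,\d r\,\d\theta
\le\frac{2\pi h}3+\sqrt{2\pi(4+L)}\;S\,.
\]
As $L\ge1$, both $2\pi/3$ and $\sqrt{2\pi(4+L)}$ are at most $6\sqrt L$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The quantity estimated in Lemma~\ref{rays} acts as a core radius: outside a
ball of this size, the sheet has the bending energy of the cone at least, up
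to an additive constant.

\begin{lemma}\label{circles}
Let $y\in V_\gamma$, $v=y/r$ and $0<\rho<1$. If
$\int_\rho^1r^2\|v_r\|^2\,\d r\le\rho$, then
\[
\int_{B_1\setminus B_\rho}|\nabla^2y|^2\,\d x\ge C_1\ln\frac1\rho-K\,,
\qquad\text{where }K=2\|k\|\left(6\|k'\|+7\right).
\]
\end{lemma}

\begin{proof}
Since $v=\gamma$ at $r=1$, the hypothesis and the Cauchy--Schwarz inequality
give, for $\rho\le r\le1$,
\begin{equation}\label{close}
\|v(r,\cdot)-\gamma\|\le\int_r^1\|v_r(t,\cdot)\|\,\d t
\le\left(\rho\int_r^1\frac{\d t}{t^2}\right)^{1/2}
\le\left(\frac\rho r\right)^{1/2}.
\end{equation}
By \eqref{hessian} we have $|\nabla^2y|\ge|b|/r$, where
\[
b=v_{\theta\theta}+v+rv_r=k+(\partial_\theta^2+1)(v-\gamma)+rv_r\,.
\]
For real $N\ge1$, let $P_N$ be the orthogonal projection onto the Fourier
modes $e^{in\theta}$ with $|n|\le N$. On these modes $\partial_\theta^2+1$ is
multiplication by $1-n^2$, and $|1-n^2|\le N^2$. By Parseval's identity we
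also have $\|k-P_Nk\|\le\|k'\|/N$. Hence, for a.e.\ $r\in(\rho,1)$,
\[
\|b\|\ge\|P_Nb\|\ge\|k\|-\frac{\|k'\|}N-N^2\|v-\gamma\|-r\|v_r\|\,.
\]
Choose $N=(r/\rho)^{1/6}$. By \eqref{close} we obtain $\|b\|\ge\|k\|-\delta$,
where
\[
\delta(r)=\left(\|k'\|+1\right)\left(\frac\rho r\right)^{1/6}+r\|v_r\|\,.
\]
Now $\int_\rho^1(\rho/r)^{1/6}\,\d r/r\le6$, and
$\int_\rho^1\|v_r\|\,\d r\le1$ by \eqref{close} at $r=\rho$. Thus
$\int_\rho^1\delta\,\d r/r\le6\|k'\|+7$. Since
$\|b\|^2\ge2\|k\|\|b\|-\|k\|^2\ge\|k\|^2-2\|k\|\delta$, we conclude that
\[
\int_{B_1\setminus B_\rho}|\nabla^2y|^2\,\d x
\ge\int_\rho^1\|b\|^2\,\frac{\d r}r
\ge\|k\|^2\ln\frac1\rho-K\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma~\ref{upper}. For the lower bound take any
$y\in V_\gamma$, let $L$ and $S$ be as in Lemma~\ref{rays}, and set
\[
\sigma=\frac Sh\,,\qquad\rho=6h\sqrt L\,(1+\sigma)\,.
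\]
Then $\int_{B_1}|\nabla^2y|^2\,\d x\ge C_1\ln\frac1\rho-K$. Indeed, this is
trivial if $\rho\ge1$. If $\rho<1$ it follows from Lemma~\ref{circles}, whose
hypothesis holds by Lemma~\ref{rays} because $\rho>h$. Adding the stretching
energy, we get
\begin{align*}
\frac1{h^2}E_h(y)&\ge\sigma^2+C_1\ln\frac1\rho-K\\
&=C_1L-\frac{C_1}2\ln L-C_1\ln6-K+\sigma^2-C_1\ln(1+\sigma)\,.
\end{align*}
Finally, $\sigma^2-C_1\ln(1+\sigma)\ge\sigma^2-C_1\sigma\ge-C_1^2/4$. The lower
bound follows with $C_2=C_1\ln6+K+C_1^2/4$.
\end{proof}

\noindent{\bf Remark.}
The third derivative of $\gamma$ entered only through the bound on
$\|k-P_Nk\|$; everything else uses only $\gamma\in W^{2,2}$. If
$\gamma\in W^{2+\alpha,2}$ for some $\alpha>0$, then
$\|k-P_Nk\|\le C(\gamma)N^{-\alpha}$. This contributes
$C(\gamma)(\rho/r)^{\alpha/6}$ to $\delta$, and the integral of this term
against $\d r/r$ over $(\rho,1)$ is at most $6C(\gamma)/\alpha$. So
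Theorem~\ref{main} holds for such curves as well.

\end{document}
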